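# Bounded, strictly singular and compact exponents of an operator between $L_p$ spaces: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an operator $T$, let $L(T)$, $S(T)$, $K(T)$ be the sets of $(1/p,1/q)\in(0,1)^2$ for which $T:L_p\to L_q$ is bounded, strictly singular, and compact, respectively. Hernández, Semenov and Tradacete realized certain lines and convex polygonal lines as $V(T)=S(T)\setminus K(T)$. We determine all triples $(L(T),S(T),K(T))$, and hence all sets $V(T)$. We also solve the same problem for positive operators.

## 1. Introduction

Throughout, $L_p=L_p(0,1)$ with real scalars, and $T:L_\infty\to L_1$ is a bounded linear operator. Points of $Q=(0,1)^2$ are written $z=(\alpha,\beta)=(1/p,1/q)$. Put
$$\|T\|_z=\sup\{\|Tf\|_q: f\in L_\infty,\ \|f\|_p\le1\},\qquad L(T)=\{z\in Q:\|T\|_z<\infty\}.$$
The sets $S(T)$ and $K(T)$ consist of those $z\in L(T)$ for which the extension $T:L_p\to L_q$ is strictly singular, respectively compact. Put $V(T)=S(T)\setminus K(T)$.

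A subset of $Q$ is *monotone* if, together with $(\alpha,\beta)$, it contains $(0,\alpha]\times[\beta,1)$. We write $\Lambda=\{\beta\le\alpha\}$ and $\Delta=\{\beta=\alpha\}$. Boundaries are taken relative to $Q$.

### Known results

Riemenschneider [R] proved that the sets $L(T)$ are exactly the convex monotone $F_\sigma$ sets. As noted in [HST2], his operators have $V(T)=\emptyset$.

Hernández, Semenov and Tradacete [HST1] proved that $S(T)$ is convex, that $V(T)\subset\partial L(T)$, and that $V(T)$ misses $\{\alpha\le\frac12\le\beta\}$. In [HST2] they showed that, above the diagonal, $V(T)$ consists of horizontal and vertical segments.

The strongest realization theorem I know is [HST2, Theorem 9]. Let $\ell$ be the trace on $Q$ of a line that is horizontal with $\beta<\frac12$, or vertical with $\alpha>\frac12$, or of positive slope with $\ell$ below the diagonal. Then there is $T$ with $V(T)=\ell$ and with $L(T)=S(T)$ equal to the closed monotone region bounded by $\ell$. Convex polygonal lines follow [HST2, Corollaries 14, 15]. For a general convex curve, [HST2, Example 16] obtains only a countable dense subset of the curve.

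### New results

Let $L\ne\emptyset$ be convex and monotone, and put $a=\sup_L\alpha$ and $b=\inf_L\beta$. The *bottom edge* of $L$ is $L\cap\{\beta=b\}$, and its *right edge* is $L\cap\{\alpha=a\}$. Either may be empty.

A set $D\subset L$ is *extremal* in $L$ if $x,y\in L$, $0<\theta<1$ and $(1-\theta)x+\theta y\in D$ imply $x,y\in D$. Equivalently, $D$ is a union of faces of $L$. A $G_{\delta\sigma}$ set is a countable union of $G_\delta$ sets.

**Theorem A.** *Let $K\subset S\subset L\subset Q$. There is an operator with $(L(T),S(T),K(T))=(L,S,K)$ if and only if $L$ is a convex monotone $F_\sigma$ set and one of the following holds.*

**(I)** $S=K=\emptyset$.

**(II)** *$L\neq\emptyset$, and there are sets $D,H,R,W\subset L$ such that*

- (A1) *$D$ is an extremal $G_{\delta\sigma}$ subset of $L$, and $D\subset\Lambda$;*
- (A2) *$H$ is empty or is the bottom edge, and $H\subset\{\beta\le\frac12\}$;*
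- (A3) *$R$ is empty or is the right edge, and $R\subset\{\alpha\ge\frac12\}$;*
- (A4) *$W$ is empty or equals $R$, and $W\subset\{\frac12<\alpha<\beta\}$;*

*and*
$$L\setminus K=D\cup H\cup R,\tag{1}$$
$$L\setminus S=(D\cap\Delta)\cup\big(H\cap\{\beta=\tfrac12\}\big)\cup\big(R\cap\{\alpha=\tfrac12\}\big)\cup W.\tag{2}$$

**Theorem B.** *A triple $K\subset S\subset L\subset Q$ is realized by a positive operator if and only if $L$ is a convex monotone $F_\sigma$ set and one of the following holds.*

**(I⁺)** *$S=K=\emptyset$, and there is $\rho>0$ with $(p-1)/(q-1)\ge\rho^2$ on $L$.*

**(II⁺)** *Condition (II) holds with $H=R=W=\emptyset$.*

*In case (II⁺) the operator can be taken to be a positive integral operator.*

The next corollary gives two explicit consequences. Part (a) contains the theorems on lines and polygons from [HST2]. A segment is *oblique* if it is nondegenerate and neither horizontal nor vertical.

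**Corollary C.**

(a) *Let $L\ne\emptyset$ be convex, monotone and closed in $Q$. There is $T$ with $L(T)=S(T)=L$ and $V(T)=\partial L$ if and only if every $z\in\partial L$ with $\beta\ge\alpha$ has both of the following properties:*

- *it lies on the bottom edge and $\beta<\frac12$, or it lies on the right edge and $\alpha>\frac12$;*
- *it lies on no closed oblique segment contained in $\partial L$.*

*In particular, the whole graph $\Gamma$ of any convex $\varphi:(0,1)\to(0,1)$ with $\varphi(t)<t$ is a set $V(T)$.*

(b) *Let such a $\varphi$ be strictly convex, and let $E\subset A\subset\Gamma$. There is $T$ with*
$$L(T)=S(T)=\{z\in Q:\beta>\varphi(\alpha)\}\cup A,\qquad V(T)=E$$
*if and only if $A$ is $F_\sigma$ and $E$ is $G_{\delta\sigma}$. One can then take $T$ to be a positive integral operator.*

Thus $V(T)$ can be a Cantor subset of a parabola, or a $G_{\delta\sigma}$ set that is not $F_{\sigma\delta}$.

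The main new ingredient is the convex-geometric construction in Section 4. The operators built from it are variants of the averaging operators in [HST1, Theorem 18]. The Rademacher operators used for the edges come from [HST1, HST2], and stable variables are used in a related way in [HST1, Theorem 7]. Section 3 refines the Kadec–Pełczyński arguments of those papers. No theorem of [R], [HST1] or [HST2] is assumed in the proofs.

## 2. Standard tools

Let $1<r,s<\infty$. We pass to subsequences without relabelling. A sequence $(f_n)$ has an *upper $\ell_r$-estimate* if $\|\sum a_nf_n\|\le C\|(a_n)\|_r$ for some constant $C$. We call a sequence

- *flat* if it is bounded and weak\*-null in $L_\infty$;
- *thin in $L_r$* if it is bounded in $L_r$ and $\|f_n\|_1\to0$;
- *$r$-equi-integrable* if for every $\eta>0$ it lies in $MB_{L_\infty}+\eta B_{L_r}$ for some $M$.

We use the following classical facts; see [LT, §2.c], [KP] and [AK, Chapters 5, 6].

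**(F1)** Every operator $\ell_r\to\ell_s$ is compact if $r>s$, and strictly singular if $r<s$. Strictly singular operators on $\ell_r$ are compact.

**(F2)** A flat sequence is weakly null in $L_r$ and has a subsequence with an upper $\ell_2$-estimate in $L_r$.

**(F3)** A thin sequence in $L_r$ is weakly null and has a subsequence with an upper $\ell_r$-estimate. If $\inf\|f_n\|_r>0$, it is not $r$-equi-integrable, and a subsequence is equivalent to the unit basis of $\ell_r$. For any thin sequence, the sets $A_n=\{|f_n|>\|f_n\|_1^{1/2}\}$ satisfy $|A_n|\to0$ and $\|f_n-\chi_{A_n}f_n\|_\infty\to0$.

**(F4)** A bounded sequence in $L_r$ has a subsequence that is the sum of an $r$-equi-integrable sequence and a thin sequence.

**(F5)** If $1\le u<\infty$ and $T$ is bounded $L_r\to L_u$ and compact $L_\infty\to L_u$, then $T$ maps $r$-equi-integrable sequences to relatively compact subsets of $L_u$.

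Say that $(y_n)$ and $(g_n)$ are *paired* if $\inf_n\langle y_n,g_n\rangle>0$.

**Lemma 1.**

(a) *If $(y_n)$ is weakly null in $L_r$ and $\|y_n\|_1\not\to0$, then a subsequence is paired with a flat sequence.*

(b) *If $(y_n)$ is bounded in $L_r$ and not $r$-equi-integrable, then a subsequence is paired with a thin sequence in $L_{r'}$.*

(c) *Let $U:L_p\to L_q$ be bounded. Suppose $(f_n)$ has an upper $\ell_r$-estimate in $L_p$, $(g_n)$ has an upper $\ell_{s'}$-estimate in $L_{q'}$, and $(Uf_n)$, $(g_n)$ are paired. Then $r\le s$. If $r=s$, then $U$ is not strictly singular.*

*Proof.* (a) Along a subsequence, $\inf\|y_n\|_1>0$ and $\operatorname{sign}y_n\to g$ weak\*. Take $g_n=\operatorname{sign}y_n-g$ for large $n$.

(b) Along a subsequence there are sets $A_n$ with $|A_n|\to0$ and $\inf\|\chi_{A_n}y_n\|_r>0$. Take the norming functionals of $\chi_{A_n}y_n$.

(c) Define $A:\ell_r\to L_p$ and $B:\ell_{s'}\to L_{q'}$ by $Ae_n=f_n$ and $Be_n=g_n$. Then $\inf\|B^*UAe_n\|_s>0$, so $B^*UA:\ell_r\to\ell_s$ is not compact. Apply (F1). ∎

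## 3. Necessity in Theorem A

Write $L,S,K$ for the three sets of $T$. The function
$$\|T\|_z=\sup_{f,g\in L_\infty\setminus\{0\}}\frac{|\langle Tf,g\rangle|}{\|f\|_p\|g\|_{q'}}$$
is lower semicontinuous on $Q$, so $L$ is $F_\sigma$. It is clearly monotone, and it is convex by the Riesz–Thorin theorem. We may assume $L\ne\emptyset$.

**Step 1: if $T:L_\infty\to L_1$ is not compact, then (I) holds.** Take a bounded sequence in $L_\infty$ whose images are separated in $L_1$. Pass to a weak\* convergent subsequence and subtract the limit. This gives a flat $(f_n)$ with $\|Tf_n\|_1\not\to0$.

For $z\in L$, the sequence $(Tf_n)$ is weakly null in $L_q$, so a subsequence is paired with a flat sequence. Lemma 1(c) with $r=s=2$ gives $z\notin S$.

*From now on, assume that $T:L_\infty\to L_1$ is compact.* Put
$$d_k(z)=\sup\{\|\chi_BT\chi_A\|_z:\ |A|,|B|\le1/k\},$$
where indicators act by multiplication, and define
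$$
\begin{aligned}
D&=\{z\in L:\inf_k d_k(z)>0\},\\
H&=\{z\in L:\ T:L_\infty\to L_q\text{ is not compact}\},\\
R&=\{z\in L:\ T:L_p\to L_1\text{ is not compact}\},\\
W&=\{z\in L:\ p<2\text{ and }T:L_p\to L_1\text{ is not strictly singular}\}.
\end{aligned}
$$

**Step 2: proof of (1).** We first show:

(∗) *If $z\in L\setminus(D\cup H)$, $\|f_n\|_p\le1$ and $\|Tf_n\|_1\to0$, then $\|Tf_n\|_q\to0$.*

By (F3), choose $B_n$ with $|B_n|\to0$ and $\|Tf_n-\chi_{B_n}Tf_n\|_q\to0$. Fix $k$ and put $A_n=\{|f_n|>k^{1/p}\}$, so that $|A_n|\le1/k$. Since $z\notin H$, the sequence $T(f_n-\chi_{A_n}f_n)$ is relatively compact in $L_q$. Its product with $\chi_{B_n}$ therefore tends to zero in $L_q$. Hence $\limsup\|Tf_n\|_q\le d_k(z)$ for every $k$, which proves (∗).

If also $z\notin R$, then (∗) applies to every weakly null sequence in the unit ball of $L_p$. Hence $z\in K$.

Conversely, let $z\in K$. Clearly $z\notin H\cup R$. Also $d_k(z)\to0$, because compact subsets of $L_q$ are $q$-equi-integrable.

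**Step 3: the set $D$.** Each $d_k$ is lower semicontinuous, so
$$D=L\cap\bigcup_j\bigcap_k\{d_k>1/j\}$$
is $G_{\delta\sigma}$. On $L$, the $d_k$ are finite and decrease with $k$. The Riesz–Thorin theorem gives
$$d_k((1-\theta)x+\theta y)\le 2\,d_k(x)^{1-\theta}d_k(y)^\theta\qquad(x,y\in L).$$
Thus $D$ is extremal.

If $z\in D$, there are thin sequences $(f_n)$ in $L_p$ and $(g_n)$ in $L_{q'}$ such that $(Tf_n)$ and $(g_n)$ are paired. Lemma 1(c) gives $p\le q$, and $z\notin S$ if $p=q$. In particular (A1) holds.

**Step 4: the set $H$.** Let $z\in H$. As in Step 1, there is a flat $(f_n)$ with $\inf\|Tf_n\|_q>0$. The sequence $(Tf_n)$ is weakly null and relatively compact in $L_1$, so it is thin in $L_q$. Lemma 1(b) and (c) give $2\le q$, and $z\notin S$ if $q=2$.

By Hölder's inequality, $(Tf_n)$ is unbounded in every $L_s$ with $s>q$. Hence $\beta=b$. The condition defining $H$ depends only on $q$, so (A2) follows.

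**Step 5: the set $R$.** Let $z\in R$. Take a weakly null $(f_n)$ in $L_p$ with $\inf\|Tf_n\|_1>0$. By (F4), write $f_n=u_n+v_n$ with $(u_n)$ $p$-equi-integrable and $(v_n)$ thin. Both parts are weakly null. By (F5), $\|Tu_n\|_1\to0$, so $\liminf\|Tv_n\|_1>0$. Lemma 1(a) and (c) give $p\le2$, and $z\notin S$ if $p=2$.

Since $\|v_n\|_r\to0$ for $r<p$, the operator is not bounded $L_r\to L_1$ for any such $r$. Hence $\alpha=a$. The condition defining $R$ depends only on $p$, so (A3) follows.

**Step 6: the set $W$.** Clearly $W\subset R\setminus S$, and $W$ is empty or equals $R$. To prove (A4), suppose that $z\in W$ and $q\ge p$.

Choose a normalized weakly null sequence $(f_n)$ in a subspace of $L_p$ on which $\|Tf\|_1\ge c\|f\|_p$, with $c>0$. By (F5) it is not $p$-equi-integrable. So we may assume that it is paired with a sequence $(g_n)$ having an upper $\ell_{p'}$-estimate in $L_{p'}$. The sequence $(Tf_n)$ is bounded in $L_p$. By (F4) we may also assume $Tf_n=u_n+v_n$, where $(u_n)$ is $p$-equi-integrable and $\sum\|v_n\|_1\le1$.

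Let $\varepsilon_n$ be independent random signs. From
$$\sum_{n\le N}\langle f_n,g_n\rangle=\mathbb E\Big\langle\sum_{n\le N}\varepsilon_nf_n,\sum_{n\le N}\varepsilon_ng_n\Big\rangle$$
we obtain $\mathbb E\|\sum_{n\le N}\varepsilon_nf_n\|_p\ge c'N^{1/p}$ for some $c'>0$.

Given $\eta>0$, write $u_n=u_n'+u_n''$ with $|u_n'|\le M$ and $\|u_n''\|_p\le\eta$. Since $p<2$, we have $(\sum|u_n''|^2)^{1/2}\le(\sum|u_n''|^p)^{1/p}$ pointwise. Therefore
$$cc'N^{1/p}\le\mathbb E\Big\|\sum_{n\le N}\varepsilon_nTf_n\Big\|_1\le1+MN^{1/2}+\eta N^{1/p}.$$
This fails for $\eta<cc'$ and large $N$. So (A4) holds.

**Step 7: proof of (2).** Steps 3–6 give the inclusion $\supset$. Let $z\in L\setminus S$. If $T:L_p\to L_1$ is not strictly singular, then $z\in R$, and either $p=2$ or $z\in W$.

Suppose instead that $T:L_p\to L_1$ is strictly singular. Let $X$ be an infinite-dimensional subspace on which $T:L_p\to L_q$ is an isomorphism. There is a normalized sequence $(f_n)\subset X$ with $\|Tf_n\|_1\to0$. By (∗), $z\in D\cup H$. By (F3), we may assume that $(Tf_n)$, and hence $(f_n)$, is equivalent to the unit basis of $\ell_q$.

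*Case $q>2$.* If $(f_n)$ were not thin, Lemma 1(a) and (c), applied to the identity of $L_p$, would give $q\le2$. So $(f_n)$ is thin, and (F3) gives $p=q$. As both $(f_n)$ and $(Tf_n)$ are thin, the last assertion of (F3) gives $z\in D$. Thus $z\in D\cap\Delta$.

*Case $q\le2$.* If $z\in H$, then $\beta=\frac12$ by (A2). Otherwise $z\in D$, so $p\le q$, and $T:L_\infty\to L_q$ is compact. By (F5), $(f_n)$ is not $p$-equi-integrable. Lemma 1(b) and (c), applied to the identity of $L_p$, give $q\le p$. Thus $z\in D\cap\Delta$. ∎

## 4. The geometric construction

Call an affine function $h(z)=\lambda\alpha-\mu\beta+c$ *admissible* if $\lambda,\mu>0$. Its *cost* is $e^{-\lambda}+e^{-\mu}$.

**Proposition 2.** *Let $L$ be a convex monotone $F_\sigma$ set with $\emptyset\ne L\ne Q$, and let $D$ satisfy (A1). There is a sequence $(h_j)$ of admissible functions, of total cost at most $1$, such that for $z\in Q$:*

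1. *$\sup_jh_j(z)<\infty$ if and only if $z\in L$;*
2. *if $z\in L$, then $h_j(z)\to-\infty$ if and only if $z\notin D$;*
3. *if $z\in L\setminus\Lambda$, then $\sum_je^{h_j(z)}<\infty$.*

### 4.1. The boundary of $L$

Fix nonempty compact sets $C_1\subset C_2\subset\cdots$ with union $L$. For $0<t<a$, put
$$\varphi(t)=\inf\{\beta:(t,\beta)\in L\},\qquad\gamma(t)=(t,\varphi(t)).$$
The function $\varphi$ is convex, nondecreasing and continuous.

Let $\Theta$ be the set of $t\in(0,a)$ that belong to no nondegenerate interval on which $\varphi$ is affine. The maximal such intervals are relatively closed and have disjoint interiors. So there are countably many of them, and $\Theta$ is $G_\delta$. If $t\in\Theta$, then $\varphi$ is not constant on $(0,t]$. Hence $\gamma(t)\in Q$ and $\varphi'_-(t)>0$.

Let $\mathcal E$ consist of the line $\{\alpha=a\}$ and the lines carrying the affine pieces of $\varphi$. This is a countable family of supporting lines of $L$, and
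$$\partial L\subset\gamma(\Theta)\cup\bigcup_{\ell\in\mathcal E}\ell.\tag{3}$$

### 4.2. Peak sets

Call a nonempty compact set $F\subset\mathbb R^2$ a *peak set* if, for every compact $C\subset L$ and all $\delta,\varepsilon>0$, there is a finite family $P$ of admissible functions such that

- (P1) the total cost of $P$ is at most $\varepsilon$;
- (P2) $\max_{h\in P}h\ge0$ on $F$;
- (P3) $\max_{h\in P}h\le1$ on $C$;
- (P4) $\sum_{h\in P}e^{h(z)}\le\varepsilon$ whenever $z\in C$ and $\operatorname{dist}(z,F)\ge\delta$.

We call $P$ a *$(C,\delta,\varepsilon)$-packet* for $F$.

**Lemma 3.** *The following sets, when nonempty, are peak sets:*

(a) *a compact convex subset of $Q\setminus L$;*

(b) *the closure of $\ell\cap L$, where $\ell\in\mathcal E$ has positive finite slope;*

(c) *$\{w\}$, where $w$ is an extreme point of $L$;*

(d) *an arc $\gamma([u,v])$, where $u\le v$ and $u,v\in\Theta$.*

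*Proof.* (a) We may assume that $C$ is nonempty and convex. By monotonicity of $L$, the closed convex set $C+\big((-\infty,0]\times[0,\infty)\big)$ misses $F$. Strict separation gives $g=\lambda\alpha-\mu\beta+c$ with $\lambda,\mu\ge0$, positive on $F$ and negative on $C$. A small perturbation makes $\lambda,\mu>0$ and preserves these signs. Take $P=\{kg\}$ with $k$ large.

(b) If $\ell=\{\beta=\sigma\alpha+c\}$, put $g=\sigma\alpha-\beta+c$. Then $g=0$ on $F$ and $g<0$ on $L\setminus F$. By compactness, $P=\{kg\}$ works for large $k$.

(c) We use the classical fact that a convex envelope is exact at extreme points. Decrease $\delta$ so that $\delta<1$ and the points $w_1=w-(\delta,0)$ and $w_2=w+(0,\delta)$ belong to $L$. Add $w,w_1,w_2$ to $C$.

For $N>0$, put $\psi(z)=1-(N+1)|z-w|/\delta$, and consider the closed convex set
$$Y=\operatorname{conv}\{(z,\psi(z)):z\in C\}+\big(\{(0,0)\}\times[0,\infty)\big)\subset\mathbb R^3.$$
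Since $w$ is extreme, $(w,y)\in Y$ if and only if $y\ge1$. Separate $(w,0)$ strictly from $Y$. The separating plane is not vertical, because $(w,1)\in Y$. It is therefore the graph of an affine function $h=\lambda\alpha-\mu\beta+c$ with $h(w)>0$ and $h\le\psi$ on $C$.

Thus $h\le1$ on $C$, and $h\le-N$ at points of $C$ at distance at least $\delta$ from $w$. Evaluating at $w_1$ and $w_2$ gives $\lambda,\mu\ge N$. Take $P=\{h\}$ with $2e^{-N}\le\varepsilon$.

(d) Put $\sigma_0=\varphi'_-(u)>0$ and $\sigma_1=\varphi'_+(v)<\infty$. Consider the supporting functions
$$g_{t,\sigma}(z)=\varphi(t)+\sigma(\alpha-t)-\beta,\qquad t\in[u,v],\quad\varphi'_-(t)\le\sigma\le\varphi'_+(t).$$
The parameter set is compact, $\sigma\in[\sigma_0,\sigma_1]$ on it, and $g_{t,\sigma}\le0$ on $L$.

Suppose $z\in L$ and $g_{t,\sigma}(z)=0$. The segment from $\gamma(t)$ to $z$ lies in $\overline L$ and on the supporting line. So the graph of $\varphi$ coincides with that line between $t$ and $\alpha$. Since $u,v\in\Theta$, this forces $\alpha\in[u,v]$, and hence $z\in F$. By compactness there is $\eta>0$ such that every $g_{t,\sigma}$ is at most $-\eta$ on $\{z\in C:\operatorname{dist}(z,F)\ge\delta\}$.

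Given $k\in\mathbb N$, put $N=\lceil k\sigma_1\rceil$ and $t_i=u+i(v-u)/N$. Let $P$ consist of the functions
$$h_i=1+k\,g_{t_i,\varphi'_+(t_i)},\qquad 0\le i<N.$$
Property (P3) is clear. For $t\in[t_i,t_{i+1}]$,
$$h_i(\gamma(t))\ge1-k(\varphi(t)-\varphi(t_i))\ge1-k\sigma_1/N\ge0,$$
which gives (P2). The total cost is at most $N(e^{-k\sigma_0}+e^{-k})$, and the sum in (P4) is at most $Ne^{1-k\eta}$. Both tend to zero as $k\to\infty$. ∎

### 4.3. Describing sets by sequences of peak sets

Say that a sequence $(F_n,\delta_n)_{n\ge1}$ of peak sets and positive numbers *detects* $E\subset Q$ if

- every point of $E$ belongs to $F_n$ for infinitely many $n$;
- every $z\in L\setminus E$ satisfies $\operatorname{dist}(z,F_n)\ge\delta_n$ for all large $n$.

Decreasing the $\delta_n$ preserves this property.

**Lemma 4.** *If $G\subset\Theta$ is a nonempty $G_\delta$ set, then $\gamma(G)$ is detected by some sequence. If $\gamma(G)\subset\Lambda$, the peak sets can be taken inside $\Lambda$.*

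*Proof.* Write $G=\bigcap_mU_m$ with $U_m\subset(0,a)$ open and decreasing. For each $m$ and each component $J$ of $U_m$ that meets $G$, we choose pairs $I\subset O\subset J$. Here $I$ is a compact interval with endpoints in $G$, and $O$ is open.

- If $G\cap J=\{t\}$, take $I=\{t\}$ and $O=J$.
- Otherwise choose a strictly increasing sequence $(t_i)$ in $G\cap J$, indexed by an interval of $\mathbb Z$, such that the intervals $I=[t_i,t_{i+1}]$ cover $G\cap J$. Take $O=(t_{i-1},t_{i+2})$, replacing a nonexistent term by the corresponding endpoint of $J$.

For each $m$, the intervals $I$ cover $G$, and no point lies in more than three of the sets $O$. Enumerate the pairs from all levels $m$, with repetitions, as $(I_n,O_n)$. A point of $G$ lies in infinitely many $I_n$. A point outside $G$ lies in only finitely many $U_m$, and hence in only finitely many $O_n$.

Put $F_n=\gamma(I_n)$, a peak set by Lemma 3(d), and
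$$\delta_n=\min\{1/n,\operatorname{dist}(I_n,\mathbb R\setminus O_n)\}.$$
Suppose $\operatorname{dist}(z,F_n)<\delta_n$ infinitely often. Then $\alpha\in O_n$ infinitely often, so $\alpha\in G$. Since $\delta_n\to0$ and $\varphi$ is continuous, $z=\gamma(\alpha)\in\gamma(G)$. So the sequence detects $\gamma(G)$.

Finally, if the endpoints of $F_n$ lie in $\Lambda$, then $F_n\subset\Lambda$ by convexity of $\varphi$. ∎

**Lemma 5.**

(a) *The set $Q\setminus L$ is detected by some sequence.*

(b) *The set $D$ is a union of at most countably many sets $E_1,E_2,\dots$, each detected by a sequence whose peak sets lie in $\Lambda$.*

*Proof.* (a) The set $G_0=\{t\in\Theta:\gamma(t)\notin L\}$ is $G_\delta$. The open set $Q\setminus\overline L$ is a countable union of closed discs. For $\ell\in\mathcal E$, the set $(\ell\cap Q)\setminus L$ consists of at most two intervals. By (3),
$$Q\setminus L=\gamma(G_0)\cup\bigcup_iY_i$$
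for countably many nonempty compact convex sets $Y_i\subset Q\setminus L$.

Let $(F_n)$ list each $Y_i$ infinitely often, and put $\delta_n=\operatorname{dist}(F_n,C_n)>0$. This sequence detects $\bigcup Y_i$, since each point of $L$ belongs to $C_n$ for all large $n$. Interleave it with a sequence detecting $\gamma(G_0)$. If one of the two parts is empty, omit it.

(b) If $z\in D$, then no point of $L$ lies directly to the right of $z$ or directly below it. Otherwise monotonicity and extremality would put in $D$ all points of $Q$ directly to the left of $z$, respectively directly above it. This contradicts $D\subset\Lambda$. Hence $D\subset\partial L$, and $D$ contains no nondegenerate horizontal or vertical segment.

We now use (3). The set $\Theta\cap\gamma^{-1}(D)$ is a countable union of $G_\delta$ sets, and Lemma 4 applies to each nonempty one. It remains to treat $D\cap\ell$ for $\ell\in\mathcal E$.

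If $\ell\cap L$ is a nondegenerate segment whose relative interior meets $D$, then $D\cap\ell=\ell\cap L$ by extremality, and $\ell$ has positive finite slope. Otherwise $D\cap\ell$ consists of at most two endpoints of $\ell\cap L$. These are extreme points of $L$, since $\ell$ supports $L$.

Each such segment or point $E$ satisfies $\overline E\cap L=E$. By Lemma 3(b) and (c), it is detected by $F_n=\overline E\subset\Lambda$ and $\delta_n=1/n$. ∎

### 4.4. Proof of Proposition 2

Let $(F_{0,n},\delta_{0,n})_n$ detect $Q\setminus L$. For $m\ge1$, let $(F_{m,n},\delta_{m,n})_n$ detect $E_m$, with $F_{m,n}\subset\Lambda$ and $\delta_{m,n}\le1/(m+n)$. Choose

- a $(C_n,\delta_{0,n},e^{-2n})$-packet $P_{0,n}$ for $F_{0,n}$;
- a $(C_{m+n},\delta_{m,n},2^{-m-n-1})$-packet $P_{m,n}$ for $F_{m,n}$, when $m\ge1$.

Let $(h_j)$ enumerate, with repetitions, the functions
$$h+n\quad(h\in P_{0,n})\qquad\text{and}\qquad h-m\quad(h\in P_{m,n},\ m\ge1).$$
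Call these the functions of *level $0$* and *level $m$*, respectively. Their total cost is at most $\sum_ne^{-2n}+\frac12<1$.

If $z\in Q\setminus L$, then (P2) shows that the functions of level $0$ are unbounded above at $z$.

Now fix $z\in L$. For all large $n$, (P4) gives $\sum_{h\in P_{0,n}}e^{h(z)+n}\le e^{-n}$. So level $0$ contributes a finite amount to $\sum e^{h_j(z)}$. Also $z\in C_{m+n}$ for all but finitely many pairs $(m,n)$. By (P3), with finitely many exceptions in total,
$$h_j(z)\le1-m\quad\text{whenever $h_j$ has level }m\ge1.\tag{4}$$
This proves assertion 1.

If $z\in E_m$, then (P2) gives $h_j(z)\ge-m$ for infinitely many $j$. If $z\in L\setminus D$, then (P4) shows that each fixed level contributes a finite amount to $\sum e^{h_j(z)}$. Together with (4), this gives $h_j(z)\to-\infty$. This proves assertion 2.

If $z\in L\setminus\Lambda$, then for all but finitely many pairs $(m,n)$ with $m\ge1$ we have $z\in C_{m+n}$ and
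$$\operatorname{dist}(z,F_{m,n})\ge\operatorname{dist}(z,\Lambda)\ge\delta_{m,n}.$$
Summing (P4) over these pairs proves assertion 3. ∎

## 5. Sufficiency in Theorem A

**Proposition 6.** *Let $L\subset Q$ be a convex monotone $F_\sigma$ set, and let $D$ satisfy (A1). There is a positive integral operator $T_{L,D}$ with*
$$L(T_{L,D})=L,\qquad K(T_{L,D})=L\setminus D,\qquad S(T_{L,D})=L\setminus(D\cap\Delta).$$

*Proof.* If $L=Q$, then $D=\emptyset$ and the zero operator works. If $L=\emptyset$, take $f\mapsto(\int f)g$ with $0\le g\in L_1\setminus\bigcup_{q>1}L_q$.

Otherwise take $h_j=\lambda_j\alpha-\mu_j\beta+c_j$ from Proposition 2. By the bound on the cost, $(0,1)$ contains pairwise disjoint intervals $A_j$ of length $e^{-\lambda_j}$, and pairwise disjoint intervals $B_j$ of length $e^{-\mu_j}$. Define
$$Tf=\sum_je^{c_j}\Big(\frac1{|A_j|}\int_{A_j}f\Big)\chi_{B_j}.\tag{5}$$

Fix $z\in Q$, and put $x_j(f)=|A_j|^{\alpha-1}\int_{A_j}f$. The map $f\mapsto(x_j(f))$ is a contraction $L_p\to\ell_p$, with isometric right inverse $e_j\mapsto|A_j|^{-\alpha}\chi_{A_j}$. Moreover,
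$$Tf=\sum_je^{h_j(z)}x_j(f)\,|B_j|^{-\beta}\chi_{B_j},$$
and the functions $|B_j|^{-\beta}\chi_{B_j}$ are disjoint and normalized in $L_q$. Therefore $T:L_p\to L_q$ is bounded, strictly singular or compact exactly when $\operatorname{diag}(e^{h_j(z)}):\ell_p\to\ell_q$ is.

By Proposition 2, this diagonal operator is unbounded for $z\notin L$ and nuclear for $z\in L\setminus\Lambda$. For $z\in L\cap\Lambda$ we have $p\le q$, so it is bounded, and it is compact exactly when $z\notin D$. For $z\in D$, (F1) shows that it is strictly singular exactly when $p<q$. Since $L\ne\emptyset$, the operator $T$ is bounded $L_\infty\to L_1$. ∎

Given finitely many operators, form their direct sum by rescaling each to its own interval of a partition of $(0,1)$. Each of the sets $L,S,K$ of the sum is the intersection of the corresponding sets of the summands.

Let $(r_n)$ be the Rademacher functions. By Khintchine's inequality, in every $L_p$ with $1<p<\infty$ they are equivalent to the unit basis of $\ell_2$, and $f\mapsto(\langle f,r_n\rangle)$ is bounded $L_p\to\ell_2$.

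**Case (I).** The projection $f\mapsto\sum\langle f,r_n\rangle r_n$ is bounded at every point of $Q$ and strictly singular at none. Take its direct sum with $T_{L,\emptyset}$.

**Case (II).** Take the direct sum of $T_{L,D}$ with the operators $T_H$ and $T_R$ below, omitting either one if the corresponding set is empty. Fix disjoint intervals $J_n$ with $|J_n|=2^{-n^2}$.

*The bottom edge.* If $H\ne\emptyset$, then $0<b\le\frac12$. Put
$$T_Hf=\sum_n\langle f,r_n\rangle\,|J_n|^{-b}\chi_{J_n}.$$
For $\beta>b$, this series of rank-one operators converges absolutely in norm, so $T_H$ is compact. For $\beta=b$, the operator $T_H$ and the inclusion $\ell_2\to\ell_q$ factor through each other. Thus on $H$ it is bounded and not compact, and it is strictly singular exactly when $b<\frac12$.

*The right edge.* If $R\ne\emptyset$, then $\frac12\le a<1$. Put
$$T_Rf=\sum_n|J_n|^{a-1}\Big(\int_{J_n}f\Big)y_n,$$
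where the functions $y_n$, chosen below, satisfy $\|y_n\|_\infty\le2^n$. For $\alpha<a$, the $n$th term has norm at most $2^{n-n^2(a-\alpha)}$, so $T_R$ is compact for every $\beta$. It remains to consider the points of $R$, where $p=1/a$.

If $W=\emptyset$, take $y_n=r_n$. Then $T_R$ and the inclusion $\ell_p\to\ell_2$ factor through each other. Thus on $R$ it is bounded and not compact, and it is strictly singular exactly when $a>\frac12$.

If $W=R$, then $1<q<p<2$ at every point of $R$. Let $\theta_n$ be independent, identically distributed, nonzero symmetric $p$-stable variables. For $q<p$ they are equivalent in $L_q$ to the unit basis of $\ell_p$ [AK, §6.4], and they satisfy the standard tail bound $|\{|\theta_n|>t\}|\le Ct^{-p}$. Take $y_n=\theta_n\chi_{\{|\theta_n|\le2^n\}}$. Then
$$\sum_n\|\theta_n-y_n\|_q\le C_q\sum_n2^{n(1-p/q)}<\infty.$$
So $T_R$ is a compact perturbation of a bounded operator that is an isomorphism on the closed span of the $\chi_{J_n}$. On $R$ it is therefore bounded and not strictly singular.

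Both $T_H$ and $T_R$ are bounded at all points of $L$. Intersecting the sets of the summands gives $L(T)=L$ together with (1) and (2). Theorem A is proved. ∎

## 6. Proof of Theorem B

**Sufficiency.** Case (II⁺) is Proposition 6.

In case (I⁺) we may assume $\rho\le1$. Let $N_\rho$ be the noise operator, which multiplies each product of $k$ distinct Rademacher functions by $\rho^k$. It is positive. By Bonami's inequality [B], it is a contraction $L_p\to L_q$ whenever $\rho^2\le(p-1)/(q-1)$. Since $N_\rho r_n=\rho r_n$, it is nowhere strictly singular. Take $N_\rho\oplus T_{L,\emptyset}$.

**Necessity.** Let $T\ge0$. We may assume $L(T)\ne\emptyset$.

Suppose first that $T:L_\infty\to L_1$ is compact, and use the sets of Section 3.

- If $z\in H$, Step 4 gives a flat $(f_n)$ such that $(Tf_n)$ is thin but not null in $L_q$. This is impossible, because $|Tf_n|\le C\,T1\in L_q$.
- If $z\in R$, Step 5 gives a thin $(v_n)$ in $L_p$ with $\|Tv_n\|_1\not\to0$. This is impossible, because $(|v_n|)$ is weakly null and $\|Tv_n\|_1\le\langle T|v_n|,1\rangle$.

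So (II⁺) holds.

Now suppose that $T:L_\infty\to L_1$ is not compact. By Step 1, $S(T)=\emptyset$, and there are flat sequences with $|f_n|,|g_n|\le1$ and $\inf\langle Tf_n,g_n\rangle>0$. We test $T$ on Riesz products, a device familiar from the theory of $L^p$-improving measures [GHR].

The function $(x,y)\mapsto\langle T\chi_{(0,x]},\chi_{(0,y]}\rangle$ is continuous, since $L(T)\neq\emptyset$, and has nonnegative rectangular increments. It is thus the distribution function of a finite Borel measure $\pi$ on the unit square. By the monotone class theorem,
$$\langle TF,G\rangle=\int F(x)G(y)\,d\pi$$
for all bounded Borel $F,G$. In particular, the marginals of $\pi$ are absolutely continuous, and so are those of $\psi\,d\pi$ for every $\psi\in L_1(\pi)$. Hence $f_n(x)$ and $g_n(y)$ are weak\*-null in $L_\infty(\pi)$.

Along a subsequence, $f_n(x)g_n(y)\to\kappa$ weak\* in $L_\infty(\pi)$. We have $|\kappa|\le1$ and $\int\kappa\,d\pi>0$. So $\rho:=\operatorname{ess\,sup}\kappa>0$.

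Fix $z\in L(T)$ and $0<s,t<1$, and put
$$F=\prod_{i=1}^N(1+sf_{n_i}),\qquad G=\prod_{i=1}^N(1+tg_{n_i}),\qquad m_p(s)^p=\frac{(1+s)^p+(1-s)^p}2.$$
Take the iterated limit $n_N\to\infty,\dots,n_1\to\infty$. Then
$$\langle TF,G\rangle\to\int(1+st\kappa)^N\,d\pi.$$
By convexity, $(1+s\xi)^p\le m_p(s)^p+c\xi$ for $|\xi|\le1$, where $c=\frac12((1+s)^p-(1-s)^p)$. Hence
$$\|F\|_p^p\le\int_0^1\prod_{i=1}^N\big(m_p(s)^p+cf_{n_i}\big)\longrightarrow m_p(s)^{Np}.$$
The same estimate holds for $G$ with exponent $q'$. Therefore
$$\int(1+st\kappa)^N\,d\pi\le\|T\|_z\,m_p(s)^N\,m_{q'}(t)^N.$$
Taking $N$th roots and letting $N\to\infty$ gives $1+st\rho\le m_p(s)\,m_{q'}(t)$.

Now $m_p(s)=1+\frac{p-1}2s^2+O(s^4)$. Put $s=\tau(p-1)^{-1/2}$ and $t=\tau(q'-1)^{-1/2}$, and let $\tau\to0$. We obtain
$$\rho^2\le(p-1)(q'-1)=\frac{p-1}{q-1}.$$
As $\rho$ does not depend on $z$, (I⁺) holds. ∎

## 7. Consequences

**Proof of Corollary C.** (a) Suppose $T$ exists. Then (II) holds and $\partial L=D\cup H\cup R$. Since $S=L$, formula (2) forces
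$$D\subset\{\beta<\alpha\},\qquad H\subset\{\beta<\tfrac12\},\qquad R\subset\{\alpha>\tfrac12\}.$$
This gives the first property. The relative interior of a closed oblique segment in $\partial L$ misses both edges, so it lies in $D$. By extremality its endpoints lie in $D$ too. This gives the second property.

Conversely, let $H$ and $R$ be the two edges, and let $W=\emptyset$. The first property gives $H\subset\{\beta<\frac12\}$ and $R\subset\{\alpha>\frac12\}$. Let $D$ be the union of $\partial L\setminus(H\cup R)$ and all closed oblique segments in $\partial L$. This set is $F_\sigma$, and by hypothesis it lies in $\{\beta<\alpha\}$. It is a union of oblique faces and extreme points of $L$, so it is extremal. Apply Theorem A.

(b) If $T$ exists, then $A=L(T)\cap\Gamma$ is $F_\sigma$, and $E=L(T)\setminus K(T)$ is $G_{\delta\sigma}$ by (1).

Conversely, $\varphi$ is increasing, since it is convex and positive with $\varphi(0+)=0$. The prescribed set $L$ is then convex, monotone and $F_\sigma$. By strict convexity every point of $A$ is extreme in $L$. Apply Proposition 6 with $D=E$. ∎

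**Remark (a borderline case of extrapolation).** Theorem 13 of [HST1], quoted as Theorem 2 of [HST2], includes the following assertion. If $T$ is bounded on a closed oblique segment having an endpoint with $q\le p$, and is strictly singular at one interior point, then it is compact at all interior points.

Theorem A confirms this except when the segment has positive slope, one endpoint on $\Delta$, and the other below $\Delta$. In that case the assertion fails, as one can check directly. In (5) take $|A_j|=4^{-j}$, $|B_j|=2^{-j}$ and $e^{c_j}=2^{-j/2}$. The diagonal entries are $2^{j(2\alpha-\beta-1/2)}$. On the segment from $(\frac12,\frac12)$ to $(\frac13,\frac16)$, the diagonal operator is the inclusion $\ell_p\to\ell_q$. Thus $T$ is bounded at both endpoints, and strictly singular but not compact at every interior point.

## References

Statement numbers in [HST1] and [HST2] refer to the arXiv versions.

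[AK] F. Albiac and N. J. Kalton, *Topics in Banach Space Theory*, Springer, 2006.

[B] A. Bonami, Étude des coefficients de Fourier des fonctions de $L^p(G)$, *Ann. Inst. Fourier* 20 (1970), 335–402.

[GHR] C. C. Graham, K. E. Hare and D. L. Ritter, The size of $L^p$-improving measures, *J. Funct. Anal.* 84 (1989), 472–495.

[HST1] F. L. Hernández, E. M. Semenov and P. Tradacete, Interpolation and extrapolation of strictly singular operators between $L_p$ spaces, *Adv. Math.* 316 (2017), 667–690; arXiv:1706.08682.

[HST2] F. L. Hernández, E. M. Semenov and P. Tradacete, Strictly singular non-compact operators between $L_p$ spaces, *Rev. Mat. Iberoam.* 39 (2023), 181–200; arXiv:2001.09677.

[KP] M. I. Kadec and A. Pełczyński, Bases, lacunary sequences and complemented subspaces in the spaces $L_p$, *Studia Math.* 21 (1962), 161–176.

[LT] J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces I*, Springer, 1977.

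[R] S. D. Riemenschneider, The $L$-characteristics of linear operators on $L^{1/\alpha}([0,1])$, *J. Funct. Anal.* 8 (1971), 405–421.
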